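\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Existence of Cartan subalgebras over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
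We study Cartan subalgebras of Lie algebras over finite fields, where regular elements may be absent. It is proved that every finite Lie ring of order prime to $6$ has a Cartan subring. Consequently, every finite-dimensional Lie algebra over a field of characteristic different from $2$ and $3$ has a Cartan subalgebra, however small the field. In all characteristics the problem is reduced to finding a nonzero semisimple element in a finite simple Lie ring. For $p>3$ such an element is constructed with the help of the classification of simple Lie algebras. Without the classification, and for every $p$, we show that over an algebraically closed field the number of Cartan subalgebras invariant under a maximal torus of derivations is congruent to $1$ modulo $p$. This yields existence in characteristics $2$ and $3$ under a splitting condition. The general case of these two characteristics is not settled.
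\end{abstract}

\section{Introduction}

Cartan subalgebras are the source of root decompositions, and much of the structure theory of finite-dimensional Lie algebras begins with the choice of one. Over an infinite field their existence is classical: the Fitting null component of a regular element is a Cartan subalgebra \cite[Chapter~III]{Jac}. Regular elements form a nonempty Zariski open set. Over a finite field this set may have no rational point, and the argument breaks down.

The question whether every finite-dimensional Lie algebra over a finite field has a Cartan subalgebra goes back to the 1960s; see \cite{Bar,GIR,Sel} for the background. Barnes \cite{Bar} proved existence when the field has at least as many elements as the dimension of the algebra, and for solvable algebras over any field. For restricted Lie algebras the centralizer of a maximal torus is a Cartan subalgebra \cite{Sel,Win69}. To our knowledge, the question for arbitrary Lie algebras has remained open over every finite field.

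In this work we answer it affirmatively for all finite fields of characteristic $p>3$, with no condition on the algebra. More generally, every finite Lie ring of order prime to $6$ has a Cartan subring (Theorem~\ref{th:main}).

A related result is the construction by Omirov and Tan \cite[Section~4]{OT} of Cartan subalgebras in finite solvable Lie conformal algebras. There, too, a generic element alone does not suffice. They recognize a Cartan subalgebra as its own generalized zero-weight space, use the exactness of this construction to pass through ideals, and correct a generic element so that it lies in its own zero-weight space. For Lie algebras, the first two steps have classical counterparts in \cite{Bar,Jac}. We also use these two steps but give up genericity. Instead we look for an element that is \emph{central} in its zero-weight space, since such an element belongs to every Cartan subalgebra of that space. Together with Block's theorem on differentiably simple rings \cite{Blo}, this reduces the problem to finding one nonzero semisimple element in each finite simple Lie ring.

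Such an element is easy to find in a restricted algebra. In general, however, the semisimple part of an inner derivation is outer. For $p>3$ we produce a rational inner semisimple derivation by means of the Block--Wilson--Strade--Premet classification \cite{PS08,Str}. Most simple algebras are treated through a rational torus of automorphisms. The remaining Hamiltonian algebras require a computation of $p$-th powers.

In characteristics $2$ and $3$ no classification is available, and we obtain only a partial answer. It comes from a second use of the zero-weight criterion, now inside the weight group of a torus of derivations. We prove that the number of Cartan subalgebras invariant under a sufficiently large split torus is congruent to $1$ modulo $p$ (Theorem~\ref{th:count}). This holds for every $p$. It gives a modular counterpart of the theorem of Borel and Mostow on invariant Cartan subalgebras \cite{BM}, as well as existence over finite fields under a splitting condition.

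Section~2 collects the facts on zero-weight spaces that we need. Section~3 contains the reduction to simple Lie rings, and Section~4 constructs semisimple elements in them. The existence theorem is deduced in Section~5. Section~6 is devoted to invariant Cartan subalgebras and to characteristics $2$ and $3$.

All Lie algebras and modules below have finite length over the ground ring, which is either a field or $\Z$. Over $\Z$ we speak of finite Lie rings and their subrings. A \emph{section} of $L$ is a quotient of a subalgebra of $L$, and simple Lie algebras are nonabelian.

\section{Preliminaries}

The statements of this section are standard over a field. We include the short proofs because we also need them for finite Lie rings.

\begin{definition}
A \emph{Cartan subalgebra} of $L$ is a nilpotent subalgebra $H$ that coincides with its normalizer $N_L(H)$.
\end{definition}

An operator $x$ on a module $M$ has a Fitting decomposition $M=M_0(x)\oplus M_1(x)$, where $x$ is nilpotent on the first summand and bijective on the second. For a module $M$ over a nilpotent Lie algebra $H$, the \emph{generalized zero-weight space} is
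\[
M^0=M^0(H)=\bigcap_{x\in H}M_0(x).
\]

\begin{proposition}\label{pr:exact}
The functor $M\mapsto M^0$ on $H$-modules is exact. Moreover, $M^0\neq0$ if and only if $H$ annihilates a nonzero element of $M$.
\end{proposition}

\begin{proof}
For operators $x,y$ we have
\[
x^ny=\sum_i\binom ni\bigl((\ad x)^iy\bigr)x^{n-i},\qquad
yx^n=\sum_i(-1)^i\binom ni x^{n-i}\bigl((\ad x)^iy\bigr).
\]
Since $H$ is nilpotent, these identities show that $M_0(x)$ and $M_1(x)$ are submodules for all $x\in H$. By induction on the length, $M$ is a direct sum of submodules on each of which every $x\in H$ is nilpotent or bijective. Hence $M=M^0\oplus\sum_xM_1(x)$. Homomorphisms preserve both summands, which proves exactness. A minimal submodule of $M^0$ is a vector space over a field, and Engel's theorem applied to it gives the last assertion.
\end{proof}

\begin{proposition}\label{pr:criterion}
A nilpotent subalgebra $H$ of $L$ is Cartan if and only if $(L/H)^0=0$, that is, if and only if $L^0(H)=H$.
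\end{proposition}

\begin{proof}
The elements of $L/H$ annihilated by $H$ form $N_L(H)/H$, and $(L/H)^0=L^0(H)/H$ by exactness. It remains to apply Proposition~\ref{pr:exact}.
\end{proof}

If $L$ is a Lie algebra over $\F_q$, then $L^0(H)$ is an $\F_q$-subspace for every nilpotent subring $H$. Thus the Cartan subrings of $L$ are exactly its Cartan subalgebras.

The next lemma is due to Barnes \cite{Bar}.

\begin{lemma}\label{le:quotient}
Let $A$ be an ideal of $L$, let $U/A$ be a Cartan subalgebra of $L/A$, and let $H$ be a Cartan subalgebra of $U$. Then $H+A=U$, and $H$ is a Cartan subalgebra of $L$.
\end{lemma}

\begin{proof}
Take zero-weight spaces with respect to $H$. By exactness, $H=U^0$ maps onto $(U/A)^0$, which equals $U/A$ because $U/A$ is nilpotent. Hence $H+A=U$. Proposition~\ref{pr:criterion}, applied in $L/A$, now gives $(L/U)^0=0$. Since also $(U/H)^0=0$, we obtain $(L/H)^0=0$.
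\end{proof}

We shall use two further results. A ring $A$ with $A^2\neq0$, not necessarily associative, is \emph{differentiably simple} if $0$ and $A$ are its only ideals invariant under all derivations.

\begin{theorem}[Block \cite{Blo}]\label{th:block}
A finite differentiably simple ring is isomorphic to
\[
S\otimes_{\F_p}\F_p[z_1,\ldots,z_m]/(z_1^p,\ldots,z_m^p)
\]
for some prime $p$, some simple ring $S$ of characteristic $p$, and some $m\geq0$.
\end{theorem}

\begin{theorem}[Jacobson {\cite[Chapter~II]{Jac}}]\label{th:jacobson}
A set of nilpotent operators on a finite-dimensional vector space that is closed under commutators generates a nilpotent associative algebra.
\end{theorem}

\section{Reduction to simple Lie rings}

Here $L$ is a finite Lie ring, and no prime is excluded.

\begin{definition}
An element $s\in L$ is \emph{semisimple} if $ps=0$ and $(\ad s)^{p^N}=\ad s$ for some prime $p$ and some $N\geq1$.
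\end{definition}

For a Lie algebra over a finite field, this means that $\ad s$ is diagonalizable over the algebraic closure.

\begin{lemma}\label{le:centralizer}
If $s$ is semisimple, then every Cartan subring of the centralizer $C=C_L(s)$ is a Cartan subring of $L$ and contains $s$.
\end{lemma}

\begin{proof}
The defining identity gives $L_0(s)=C$, so $s$ acts bijectively on $L/C$. Let $H$ be a Cartan subring of $C$. Since $s$ is central in $C$, it normalizes $H$ and therefore lies in $H$. Thus $(L/C)^0=0$ and $(C/H)^0=0$, whence $(L/H)^0=0$.
\end{proof}

\begin{lemma}\label{le:ideal}
Let $A$ be a nonabelian minimal ideal of $L$. Then $A$ contains a simple subring $S$ such that every semisimple element of $S$ is semisimple in $L$.
\end{lemma}

\begin{proof}
An ideal of $A$ invariant under all derivations is an ideal of $L$. Hence $A$ is differentiably simple and has the form given in Theorem~\ref{th:block}. In particular, $pA=0$ and the center of $A$ is zero. Identify $S$ with $S\otimes1$, and let $s\in S$ satisfy $(\ad s)^{p^N}=\ad s$ on $S$. The same identity then holds on $A$.

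Put $\delta=(\ad s)^{p^N}-\ad s$ on $L$. Since $[s,L]\subseteq A$ and $pA=0$, the Leibniz formula shows that $\delta$ is a derivation. It maps $L$ into $A$ and vanishes on $A$. For $x\in L$ and $a\in A$ we get $[\delta x,a]=\delta[x,a]-[x,\delta a]=0$. Thus $\delta x$ is central in $A$, and $\delta=0$.
\end{proof}

We can now prove the reduction theorem. For solvable $L$ it is the theorem of Barnes.

\begin{theorem}\label{th:reduction}
Suppose that every simple section of $L$ contains a nonzero semisimple element. Then $L$ has a Cartan subring.
\end{theorem}

\begin{proof}
The hypothesis passes to subrings and quotients, so we may argue by induction on $|L|$ and assume that $L$ is not nilpotent. Let $A$ be a minimal ideal of $L$.

Suppose first that $A$ is nonabelian. By Lemma~\ref{le:ideal}, $L$ contains a semisimple element $s\neq0$ lying in a simple subring. This element is not central. By induction, $C_L(s)$ has a Cartan subring, and Lemma~\ref{le:centralizer} applies.

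Suppose now that $A$ is abelian. By induction, $L/A$ has a Cartan subring $U/A$. If $U\neq L$, then $U$ has a Cartan subring, and Lemma~\ref{le:quotient} applies. If $U=L$, then $A$ is an irreducible module over the nilpotent ring $L/A$. By Engel's theorem, some $x\in L$ is not nilpotent on $A$. Since $A_0(x)$ is a submodule, $x$ is bijective on $A$, and so $L=L_0(x)\oplus A$. The subring $H=L_0(x)$ is isomorphic to $L/A$ and hence nilpotent. It contains $x$, which acts bijectively on $L/H$. By Proposition~\ref{pr:criterion}, $H$ is Cartan.
\end{proof}

The following example shows that, over every finite field, the semisimple element in Lemma~\ref{le:centralizer} cannot be replaced by an element with the smallest possible Fitting null component.

\begin{example}
Let $\mathfrak b=\F_qh\oplus\F_qe$ with $[h,e]=e$. For $c\in\F_q$, let $M_c$ be the $\mathfrak b$-module with basis $v_i$, $i\in\F_p$, and action
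\[
ev_i=v_{i+1},\qquad (h+ce)v_i=iv_i.
\]
Put $L=\mathfrak b\ltimes\bigoplus_cM_c$. The characteristic polynomial of $h+ae$ on $M_c$ is $X^p-X-(a-c)^p$. It follows that $\dim L_0(x)\geq2$ for all $x\in L$. On the other hand, $h+ae$ has a one-dimensional Fitting null component for $a\in\overline{\F}_q\setminus\F_q$. Thus no regular element is rational.

The subalgebra $L_0(e)=\mathfrak b$ has the minimal dimension $2$, but it is not nilpotent. Its Cartan subalgebras are the lines $\F_q(h+ce)$. None of them is Cartan in $L$, since $h+ce$ annihilates $v_0\in M_c$.
\end{example}

\section{Semisimple elements of finite simple Lie rings}

Let $S$ be a finite simple Lie ring of characteristic $p$. Its centroid is a finite field $E$. If $k$ is an algebraic closure of $E$, then $S_k=S\otimes_Ek$ is a simple Lie algebra over $k$ \cite[Chapter~X]{Jac}. We look for a nonzero inner derivation of $S$ that is diagonalizable over $k$.

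\subsection{Algebras with an inner grading.}

The \emph{degree derivation} of a $\Z$-grading acts on the component of degree $i$ as multiplication by $i$. We call the grading \emph{inner} if this derivation is inner and nonzero. The next proposition holds for every $p$, and the grading in it need not be defined over $E$.

\begin{proposition}\label{pr:grading}
If $S_k$ has an inner $\Z$-grading, then $S$ contains a nonzero semisimple element.
\end{proposition}

\begin{proof}
Let $G$ be the identity component of the reduced algebraic group $\operatorname{Aut}(S_k)$. Since $E$ is perfect, $G$ is defined over $E$, and it has a maximal torus $\mathbf T$ defined over $E$ \cite[Theorem~18.2]{Bor}. The grading gives a homomorphism $\mathbb G_m\to G$ whose differential maps $1$ to the degree derivation. After conjugation in $G$, its image lies in $\mathbf T$. Conjugates of inner derivations are inner, so
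\[
\operatorname{Lie}(\mathbf T)\cap\ad S_k\neq0.
\]
This space is defined over $E$ and therefore contains $\ad s$ for some $0\neq s\in S$. All elements of $\operatorname{Lie}(\mathbf T)$ are diagonalizable, so $s$ is semisimple.
\end{proof}

For the rest of this section let $p>3$. We recall the classification in the form in which it will be used.

For $\underline n=(n_1,\ldots,n_m)$ put $|\underline n|=\sum n_i$ and $\tau=(p^{n_1}-1,\ldots,p^{n_m}-1)$. Let $O(m;\underline n)$ be the divided power algebra with basis $x^{(a)}$, $0\leq a\leq\tau$. It lies in the complete divided power algebra $O((m))$, and we write $y_i=x_i^{(p^{n_i})}\in O((m))$. Let $W=W(m;\underline n)=\bigoplus_iO(m;\underline n)\partial_i$, and let $W_{(0)}$ consist of the vector fields whose coefficients have no constant term. For a differential form $\omega$ over $O((m))$, put
\[
X(\omega)=\{D\in W\mid\mathscr L_D\omega=0\},
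\]
where $\mathscr L_D$ is the Lie derivative. Let $X(\omega)^{(\infty)}$ be the last term of the derived series of $X(\omega)$.

\begin{theorem}[\cite{PS08,Str}; see also the survey \cite{PS06}]\label{th:class}
Every finite-dimensional simple Lie algebra over $k$ is isomorphic to one of the following:
\begin{enumerate}
\item[(a)] a classical simple Lie algebra;
\item[(b)] a graded algebra $W(m;\underline n)$, $S(m;\underline n)^{(1)}$, $H(2r;\underline n)^{(2)}$, $K(2r+1;\underline n)^{(1)}$, or, for $p=5$, a Melikian algebra;
\item[(c)] $X(\omega)^{(\infty)}$, where $m\geq3$ and $\omega$ is $(1-x^{(\tau)})\,\omega_0$ or $\exp(y_l)\,\omega_0$, with $\omega_0=dx_1\wedge\cdots\wedge dx_m$;
\item[(d)] a Hamiltonian algebra $X(\omega)^{(\infty)}$ not occurring in {\rm(b)}, where $m=2r$ and $\omega$ is a Hamiltonian form, in particular a closed nondegenerate $2$-form.
\end{enumerate}
\end{theorem}

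\begin{lemma}\label{le:abc}
The algebras in {\rm(a)}, {\rm(b)} and {\rm(c)} have inner $\Z$-gradings.
\end{lemma}

\begin{proof}
In case (a), take the grading defined by a coroot $h_\alpha$. Its degree derivation is $\ad h_\alpha\neq0$. The degree derivation of the standard grading of a Melikian algebra is $\ad\bigl(3(x_1\partial_1+x_2\partial_2)\bigr)$.

In the other cases we grade $W$ by $\deg x^{(a)}=\sum a_iw_i$ and $\deg\partial_i=-w_i$, for a primitive vector $w\in\Z^m$. The degree derivation is $\ad t$, where $t=\sum w_ix_i\partial_i\neq0$. For $W$ itself, any such $w$ will do. For the remaining algebras it suffices to choose $w$ so that the defining form is homogeneous of degree zero and $t$ lies in a perfect Lie algebra of linear vector fields preserving that form. The simple algebra is then graded and contains $t$.

For the graded algebras of types $S$, $H$ and $K$, take $t=x_i\partial_i-x_j\partial_j$, where in types $H$ and $K$ the variables $x_i,x_j$ are symplectically conjugate. The copy of $\mathfrak{sl}_2$ in these two variables preserves the form. The same choice, with $i,j\neq l$, works for $\exp(y_l)\,\omega_0$.

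For $\omega=(1-x^{(\tau)})\,\omega_0$, choose a primitive solution of
\[
\sum w_i=0,\qquad\sum p^{n_i}w_i=0,
\]
which exists because $m\geq3$. Then $\omega$ has degree zero and $t\in\mathfrak{sl}_m$. We have $x_i\partial_jx^{(\tau)}=0$ for $i\neq j$, and $x_i\partial_ix^{(\tau)}=-x^{(\tau)}$. Hence all of $\mathfrak{sl}_m$ preserves $\omega$.
\end{proof}

\subsection{Hamiltonian algebras.}

Let $S_k=X(\omega)^{(\infty)}$ be as in (d). Put $X=X(\omega)$ and $S_{(0)}=S_k\cap W_{(0)}$. We use the following known facts; see \cite{PS06,Skr} and \cite[Vol.~I, Chapters~4, 6, 7]{Str}.

\begin{enumerate}
\item[(H1)] $S_{(0)}$ is the unique proper subalgebra of maximal dimension in $S_k$. It acts on the $2r$-dimensional space $S_k/S_{(0)}$ as the full algebra $\mathfrak{sp}_{2r}(k)$.
\item[(H2)] Either $\omega$ is of the \emph{first type}, that is, has coefficients in $O(m;\underline n)$, and then $\dim S_k\geq p^{|\underline n|}-2$; or $\omega$ is of the \emph{second type}, and then $\dim X=p^{|\underline n|}$ and $\dim S_k\geq p^{|\underline n|}-1$. For $r=1$ both inequalities are strict, since $H(2;\underline n)^{(2)}$ has been excluded.
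\item[(H3)] For every $\underline n$, the algebra $W(m;\underline n)_{(0)}$ is closed under $p$-th powers in $\Der O(m;\underline n)$.
\end{enumerate}

For forms of the second type put $X'=X$. For forms of the first type put
\[
X'=\{D\in W\mid\iota_D\omega\in dO(m;\underline n)\}.
\]
In this case $X'\subseteq X$ and $\dim X'=p^{|\underline n|}-1$. Moreover, $[X,X]\subseteq X'$, because $\iota_{[D,D']}\omega=d(\iota_D\iota_{D'}\omega)$ for $D,D'\in X$. Thus (H2) gives, for both types,
\begin{equation}\label{eq:codim}
S_k\subseteq X',\qquad\dim X'/S_k\leq1,\qquad X'=S_k\ \text{ if }r=1.
\end{equation}

The following computation is a variant of the usual formula for the Cartier operator.

\begin{lemma}\label{le:power}
If $D\in X\cap W_{(0)}$, then $D^p\in X'\cap W_{(0)}$.
\end{lemma}

\begin{proof}
Applying (H3) to all larger values of $\underline n$, we see that the $p$-th power of the operator $D$ on $O((m))$ is given by an element of $W_{(0)}$. Therefore $\mathscr L_{D^p}\omega=\mathscr L_D^p\omega=0$. This settles the second type.

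Let $\omega$ be of the first type. The de Rham cohomology of $O(m;\underline n)$ is the exterior algebra on the classes of $dy_1,\ldots,dy_m$. Hence $\omega$ is a sum of forms $da\wedge db$ with $a,b\in O(m;\underline n)+\sum_iky_i$. Since $\binom{p-1}j\equiv(-1)^j\pmod p$, we have
\[
\mathscr L_D^{p-1}\iota_D(da\wedge db)=\sum_{j=0}^{p-1}(-1)^j\bigl(D^{j+1}a\;d(D^{p-1-j}b)-D^{j+1}b\;d(D^{p-1-j}a)\bigr).
\]
The term with $j=p-1$ is $\iota_{D^p}(da\wedge db)$. In the second half of the other terms, replace $j$ by $p-2-j$. This gives
\[
\mathscr L_D^{p-1}\iota_D(da\wedge db)-\iota_{D^p}(da\wedge db)=d\Bigl(\,\sum_{j=0}^{p-2}(-1)^jD^{j+1}a\;D^{p-1-j}b\Bigr).
\]
The function in parentheses lies in $O(m;\underline n)$, because $Da$ and $Db$ do. Now sum over the terms of $\omega$. Since $\mathscr L_D\iota_D\omega=\iota_D\mathscr L_D\omega=0$, we obtain $\iota_{D^p}\omega\in dO(m;\underline n)$.
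\end{proof}

\begin{proposition}\label{pr:ham}
If $S_k$ is of type {\rm(d)}, then $S$ contains a nonzero semisimple element.
\end{proposition}

\begin{proof}
By the uniqueness in (H1), $S_{(0)}$ is invariant under $\operatorname{Gal}(k/E)$. Hence $S_{(0)}=M\otimes_Ek$ for a subalgebra $M$ of $S$. The $M$-invariant bilinear forms on $S/M$ form a line, because this is so over $k$. Comparing dimensions, we see that $M$ acts on $S/M$ as the full algebra $\mathfrak{sp}_{2r}(E)$.

Choose $x\in M$ whose action on $S/M$ has the eigenvalue $1$. If $r\geq2$, we require in addition an eigenvalue $b\notin\F_p$. To achieve this, let $x$ act on two orthogonal hyperbolic planes by
\[
\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\begin{pmatrix}0&c\\1&0\end{pmatrix},
\]
where $c$ is a nonsquare in $E$. Choose $N$ so large that the derivation $t=(\ad x)^{p^N}$ of $S$ is diagonalizable over $k$. It has the eigenvalue $1$, so $t\neq0$. By Lemma~\ref{le:power}, both $t$ and $t^p$ are induced by elements of $X'$.

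If $r=1$, then $t$ is inner on $S_k$ by \eqref{eq:codim}, and hence inner on $S$.

If $r\geq2$, then $t$ and $t^p$ are linearly independent over $k$, since $t$ has the eigenvalues $1$ and $b^{p^N}\notin\F_p$. By \eqref{eq:codim}, the space $(kt+kt^p)\cap\ad S_k$ is nonzero. It is defined over $E$ and consists of diagonalizable operators. Hence it contains $\ad s$ for a nonzero semisimple $s\in S$.
\end{proof}

Theorem~\ref{th:class}, Lemma~\ref{le:abc} and Propositions~\ref{pr:grading} and~\ref{pr:ham} together give the result of this section.

\begin{theorem}\label{th:semisimple}
Every finite simple Lie ring of characteristic $p>3$ contains a nonzero semisimple element.
\end{theorem}

\section{The existence of Cartan subalgebras}

We now obtain the main result of the paper.

\begin{theorem}\label{th:main}
Every finite Lie ring of order prime to $6$ has a Cartan subring. Every finite-dimensional Lie algebra over a field of characteristic different from $2$ and $3$ has a Cartan subalgebra.
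\end{theorem}

\begin{proof}
The simple sections of a Lie ring of order prime to $6$ have characteristic greater than $3$. The first assertion therefore follows from Theorems~\ref{th:reduction} and~\ref{th:semisimple}. It implies the second assertion for finite fields, by the observation following Proposition~\ref{pr:criterion}. For infinite fields the second assertion is classical \cite[Chapter~III]{Jac}.
\end{proof}

Since the theorem applies to all subrings at once, Cartan subrings can be chosen in prescribed positions.

\begin{corollary}
Let $L$ be a finite Lie ring of order prime to $6$. Then every Cartan subring of a quotient of $L$ is the image of a Cartan subring of $L$. Moreover, every semisimple element of $L$ lies in a Cartan subring.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:main} to the subring $U$ of Lemma~\ref{le:quotient} and to the centralizer $C$ of Lemma~\ref{le:centralizer}.
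\end{proof}

\section{Cartan subalgebras invariant under a torus}

In this section $L$ is a finite-dimensional Lie algebra over a perfect field $F$ of arbitrary characteristic $p>0$. The classification is not used.

We begin with a solvability criterion. For $L_0=0$ it is due to Kreknin \cite{Kre}. The extension below is also known; see \cite{Win68} and \cite[Vol.~I, Chapter~1]{Str}. We include a proof along Kreknin's lines.

\begin{lemma}\label{le:kreknin}
Let $L=L_0\oplus\cdots\oplus L_{n-1}$ be graded by $\Z/n\Z$. If $L_0$ acts nilpotently on $L$, then $L$ is solvable.
\end{lemma}

\begin{proof}
Passing to the last term of the derived series, we may assume that $L=[L,L]$, and we must show that $L=0$. For $1\leq i\leq n$, let $B_i$ be the subalgebra generated by $L_i,\ldots,L_{n-1}$, so that $B_n=0$. Each $B_i$ is invariant under $L_0$. The subalgebra $B_1$ is an ideal with nilpotent quotient, whence $B_1=L$.

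Suppose that $B_i=L$ for some $i<n$. Then $L=[L,L]=\sum_{j\geq i}[L,L_j]$. Taking components of degree $i$, we get
\[
L_i=[L_0,L_i]+\sum_{j>i}[L_{n+i-j},L_j]\subseteq[L_0,L_i]+B_{i+1},
\]
because $i<n+i-j<n$. Iterating this inclusion and using the nilpotence of the action of $L_0$, we obtain $L_i\subseteq B_{i+1}$. Thus $B_{i+1}=L$. By induction, $L=B_n=0$.
\end{proof}

A \emph{torus} is a commutative subspace $\T\subseteq\Der L$ consisting of semisimple derivations. It is \emph{split} if its elements are diagonalizable over $F$. A split torus defines a grading $L=\bigoplus_{\gamma\in\Lambda}L_\gamma$, where $\Lambda\subseteq\T^*$ is the finite $\F_p$-vector space generated by the weights. If $x\in L_\gamma$, then $(\ad x)^p$ is a derivation commuting with $\T$. Its semisimple part $\sigma(x)$ is again such a derivation.

\begin{definition}
A split torus $\T$ is \emph{closed} if $\sigma(x)\in\T$ for every homogeneous element $x$ of $L$.
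\end{definition}

Fix a closed torus $\T$. For homogeneous $x$, the only eigenvalue of $(\ad x)^p$ on $L_\delta$ is $\delta(\sigma(x))$. For an $\F_p$-subspace $\Gamma\subseteq\Lambda$, put
\[
L(\Gamma)=\bigoplus_{\gamma\in\Gamma}L_\gamma,\qquad
\Gamma^\sharp=\{\delta\in\Lambda\mid\delta(\sigma(x))=0\text{ for all }x\in L_\gamma,\ \gamma\in\Gamma\}.
\]
Then $L(\Gamma)$ is a subalgebra of $L$ and $\Gamma^\sharp$ is a subspace of $\Lambda$. The zero-weight criterion takes the following form.

\begin{proposition}\label{pr:fixed}
The map $\Gamma\mapsto L(\Gamma)$ is a bijection from the set of subspaces satisfying $\Gamma^\sharp=\Gamma$ onto the set of $\T$-invariant Cartan subalgebras of $L$.
\end{proposition}

\begin{proof}
The intersection of the Fitting null components of the homogeneous elements of $L(\Gamma)$ is $L(\Gamma^\sharp)$. Suppose that $\Gamma^\sharp=\Gamma$. Then $L(\Gamma)$ is nilpotent by Theorem~\ref{th:jacobson}, and it is Cartan by Proposition~\ref{pr:criterion}. Since $\Gamma=\Gamma^\sharp$ is determined by $L(\Gamma)$, the map is injective.

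Conversely, an invariant Cartan subalgebra $H$ is graded. Let $\Gamma$ consist of all $\delta\in\Lambda$ that vanish on $\sigma(x)$ for every homogeneous $x\in H$. Then $H\subseteq L(\Gamma)$, and $H$ acts nilpotently on $L(\Gamma)$ by Theorem~\ref{th:jacobson}. Proposition~\ref{pr:criterion} gives $H=L(\Gamma)$. Consequently, $\Gamma^\sharp=\Gamma$.
\end{proof}

Call a subspace $K\subseteq\Lambda$ \emph{null} if $K\subseteq K^\sharp$. For any subspace $K$, let $\nu(K)$ be the number of hyperplanes $\Gamma$ of $K$ such that $K\subseteq\Gamma^\sharp$.

\begin{lemma}\label{le:local}
If $K$ is null and nonzero, then $\nu(K)\equiv1\pmod p$. If $K$ is not null, then $\nu(K)\equiv0\pmod p$.
\end{lemma}

\begin{proof}
Call a homogeneous element $x\in L(K)$ \emph{active} if $\delta(\sigma(x))\neq0$ for some $\delta\in K$. Let $Z\subseteq K$ be the set of weights of the active elements. Then $\nu(K)$ counts the hyperplanes of $K$ that are disjoint from $Z$. If $K$ is null, then $Z$ is empty and all hyperplanes are counted. This proves the first assertion.

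Let $K$ be not null, so that $Z\neq\varnothing$. We may assume that some hyperplane $\Gamma$ is disjoint from $Z$. By Theorem~\ref{th:jacobson}, $L(\Gamma)$ acts nilpotently on $B=L(K)$. Since $B$ is graded by $K/\Gamma\cong\Z/p\Z$ with zero component $L(\Gamma)$, Lemma~\ref{le:kreknin} shows that $B$ is solvable.

Let $I$ be the last term of the derived series of $B$ that contains an active element, and fix an active $x\in I$. If $\gamma(\sigma(x))\neq0$ for some $\gamma\in Z$, then
\[
L_\gamma=(\ad x)^pL_\gamma\subseteq[I,I].
\]
This is impossible, because $L_\gamma$ contains an active element. Thus the nonzero additive map $\delta\mapsto\delta(\sigma(x))$ on $K$ vanishes on $Z$. Hence $Z$ spans a proper subspace of $K$.

There are $(p-1)\nu(K)$ linear forms on $K$ that have no zero on $Z$. This set of forms is invariant under translation by the annihilator of $Z$, which is nonzero. Therefore $p$ divides $\nu(K)$.
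\end{proof}

\begin{theorem}\label{th:count}
The number of Cartan subalgebras of $L$ invariant under a closed torus $\T$ is finite and congruent to $1$ modulo $p$.
\end{theorem}

\begin{proof}
Let $u$ be the number of null subspaces of $\Lambda$, and let $c$ be the number of subspaces with $\Gamma^\sharp=\Gamma$. We count the pairs $(\Gamma,K)$ such that $\Gamma\subset K\subseteq\Gamma^\sharp$ and $\dim K/\Gamma=1$.

In such a pair $\Gamma$ is null. For a fixed null $\Gamma$, the subspaces $K$ correspond to the lines in $\Gamma^\sharp/\Gamma$. Their number is $0$ if $\Gamma^\sharp=\Gamma$, and is congruent to $1$ modulo $p$ otherwise. Hence the number of pairs is congruent to $u-c$.

On the other hand, the number of pairs is $\sum_K\nu(K)$. The zero subspace is null and has no hyperplanes, so Lemma~\ref{le:local} shows that this sum is congruent to $u-1$. Thus $c\equiv1\pmod p$, and Proposition~\ref{pr:fixed} completes the proof.
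\end{proof}

Over an algebraically closed field, every maximal torus of $\Der L$ is closed, because $\sigma(x)$ commutes with it. We thus obtain a modular counterpart of the theorem of Borel and Mostow.

\begin{corollary}
If $F$ is algebraically closed, then every torus of derivations of $L$ leaves some Cartan subalgebra invariant. For a maximal torus, the number of invariant Cartan subalgebras is congruent to $1$ modulo $p$.
\end{corollary}

We finally return to finite fields. Let $\mathfrak g$ be the restricted subalgebra of $\Der L$ generated by $\ad L$.

\begin{corollary}\label{co:split}
Let $F$ be a finite field of any characteristic $p$. Then $L$ has a Cartan subalgebra in each of the following cases:
\begin{enumerate}
\item[(i)] the eigenvalues of $\ad x$ lie in $F$ for all $x\in L$;
\item[(ii)] some maximal torus of $\mathfrak g$ splits over an extension $F'$ of $F$ whose degree is a power of $p$.
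\end{enumerate}
\end{corollary}

\begin{proof}
In case (i), every $\sigma(x)$ is diagonalizable over $F$. Hence a maximal split torus of $\Der L$ is closed, and Theorem~\ref{th:count} applies.

In case (ii), let $\T$ be the given torus and let $C$ be its centralizer in $\mathfrak g$. By maximality, $\T$ is closed under $p$-th powers and contains the semisimple parts of all elements of $C$. Thus every element of the restricted algebra $C/\T$ is $p$-nilpotent. By Engel's theorem, $C/\T$ acts by strictly triangular matrices in its regular restricted representation, so this property persists over $F'$. It follows that $\T\otimes F'$ contains the semisimple parts of all elements of $C\otimes F'$. In particular, it is a closed torus for $L\otimes F'$.

The $p$-group $\operatorname{Gal}(F'/F)$ permutes the Cartan subalgebras invariant under this torus. By Theorem~\ref{th:count}, it fixes one of them. That subalgebra descends to a Cartan subalgebra of $L$.
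\end{proof}

\begin{remark}
We do not know whether Theorem~\ref{th:main} holds in characteristics $2$ and $3$. A counterexample would have to violate both conditions of Corollary~\ref{co:split}. By Theorem~\ref{th:reduction}, it would also have a simple section $S$ without nonzero semisimple elements. Such an $S$ cannot be restricted, and by Proposition~\ref{pr:grading} the algebra $S_k$ cannot have an inner $\Z$-grading. An extension of Theorem~\ref{th:semisimple} to $p=2,3$ would therefore complete the solution.
\end{remark}

\end{document}
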